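# Horizontal–vertical symmetry and tensor products for quantum toroidal algebras: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurie obtained a tensor product on the category $\widehat{\mathcal O}_{\rm int}$ of integrable representations of an untwisted quantum toroidal algebra. It comes from conjugating the Drinfeld coproduct by an anti-involution $\psi$ that exchanges the horizontal and vertical subalgebras. We give a short proof of this theorem, including the existence of $\psi$. The defining relations are reduced to three identities, which are then checked in the adjoint representation of $U_q(\mathfrak g)$. Neither a finite presentation nor the double affine braid group is used.

We also reprove that $q$-characters and Drinfeld polynomials are multiplicative. The proof covers every untwisted type except $A_1^{(1)}$, where we show that $\psi$ does not exist for the algebra as Laurie defines it.

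## 1 Introduction

A quantum toroidal algebra $U=U_q(\mathfrak g_{\rm tor})$ [GKV95] is generated by the images of two homomorphisms $h$ and $v$ from the quantum affine algebra. The horizontal one is defined on Chevalley generators and the vertical one on loop generators, so the definition shows no symmetry between them. Miki [M99, M01] found such a symmetry in type $A$. Laurie extended it to simply laced types [La24], and then to untwisted types [La25]. Below, $\sigma$ is the standard anti-involution fixing the Chevalley generators $E_i,F_i$.

**Theorem.** *If $\mathfrak g\neq\mathfrak{sl}_2$, there is a unique anti-involution $\psi$ of $U$ with $\psi v=h\sigma$ and $\psi h=v\sigma$.*

The Drinfeld coproduct $\Delta_u$ involves infinite sums that need not converge on modules. Hernandez [H05] dealt with this by passing to a larger category. Miki [M00, M01] instead conjugated $\Delta_u$ by his symmetry, and the main theorem of [La25] does the same with $\psi$.

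**Theorem.** *The topological coproduct $\Delta^\psi_u=(\psi\otimes\psi)\circ\Delta_u\circ\psi$ defines a tensor product on $\widehat{\mathcal O}_{\rm int}$, making it a monoidal category.*

**Theorem.** *The $q$-characters, and the Drinfeld polynomials of $\ell$-highest weight vectors, are multiplicative for this tensor product.*

The generic irreducibility and $R$-matrices of [La25] are built on these results, and we do not revisit them.

Nearly all of the difficulty lies in the existence of $\psi$. The proof in [La25] uses a finite presentation of $U$, an action of the extended double affine braid group, and the Ion–Sahi presentation of that group [IS20]. It needs further arguments in types $A_{2n}^{(1)}$, $C_n^{(1)}$ and $G_2^{(1)}$. More recently, Neguț [Ne26] constructed tensor products for general quantum loop algebras using shuffle algebras and Drinfeld doubles. That construction works at trivial central charge and does not pass through $\psi$.

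Our proof has two parts.

- Commutators with loop Cartan elements shift the modes at vertex $0$ independently of those at any other vertex. This reduces all the relations of $U$ to three identities (Proposition 3.1).
- The reflected versions of these identities concern two copies of the adjoint representation, one horizontal and one vertical. The generator $x^-_{0,-1}$ carries the first into the second, and the identities follow by comparing weights (Lemma 4.3).

The proof of the first theorem quotes only standard facts about quantum groups, the Drinfeld presentation of quantum affine algebras, and the independence of the Cartan generators of $U$. The second also quotes the existence of $\Delta_u$.

Several ideas are borrowed. Propagating relations with Cartan elements goes back to Levendorskii [Le93]; see also [GNW18] and the treatment of $G_2^{(1)}$ in [La25]. The diagonal subalgebra, the finiteness argument of Section 5 and the triangularity strategy of Section 6 are Laurie's.

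The hypothesis $\mathfrak g\ne\mathfrak{sl}_2$ is absent from [La25], but it is necessary with the relations used there (Proposition 4.2). In that type one must use Miki's larger algebra, for which the symmetry is his theorem [M01].

### 1.1 Future directions

It would be natural to look for a version of Proposition 3.1 in twisted types. We have also not compared $\Delta_u^\psi$ with the coproducts of [Ne26].

### 1.2 Structure of the paper

Section 2 states the quoted results and proves two lemmas. Section 3 gives a criterion for defining homomorphisms out of $U$, and Section 4 uses it to construct $\psi$. The tensor product is obtained in Section 5, which completes the main theorem. Section 6 treats $q$-characters.

## 2 Preliminaries

### 2.1 Basic notations

Let $\mathfrak g$ be a simple Lie algebra of rank $n$, with highest root $\theta$ and root lattice $\mathring Q$. Its untwisted affinization has Cartan matrix $(a_{ij})$ indexed by $I=\{0,\dots,n\}$, and we put $I_0=I\setminus\{0\}$. The affine root lattice is $Q=\mathring Q\oplus\mathbb Z\delta$, where $\delta=\alpha_0+\theta$, and $(\alpha_i,\alpha_j)=d_ia_{ij}$. We write $Q^+,\mathring Q^+$ for the positive cones and $P$ for the affine weight lattice.

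Number the vertices so that $1$ is adjacent to $0$. If $n\ge2$, then $a_{0j}\in\{0,-1\}$ for all $j\in I_0$. Moreover $1$ is the only neighbour of $0$, except in type $A_n^{(1)}$, where a diagram automorphism fixing $0$ swaps the neighbours $1$ and $n$.

We work over $\Bbbk=\mathbb Q(q)$ and set
$$q_i=q^{d_i},\quad t_{ij}=q^{(\alpha_i,\alpha_j)},\quad [a]_i=\frac{q_i^a-q_i^{-a}}{q_i-q_i^{-1}},\quad \{k\}_i=\frac{k-k^{-1}}{q_i-q_i^{-1}},\quad [x,y]_t=xy-tyx .$$
A map is *antilinear* if it is semilinear for the involution $c\mapsto\bar c$ of $\Bbbk$ with $\bar q=q^{-1}$.

### 2.2 Drinfeld–Jimbo quantum groups

The quantum affine algebra $\mathbf U$ has generators $E_i,F_i,K_i^{\pm1}$ $(i\in I)$. The $K_i$ commute, and the other relations are
$$K_iE_jK_i^{-1}=t_{ij}E_j,\qquad K_iF_jK_i^{-1}=t_{ij}^{-1}F_j,\qquad [E_i,F_j]=\delta_{ij}\{K_i\}_i,$$
together with the $q$-Serre relations. It is graded by $Q$. Write $K_\mu=\prod K_i^{m_i}$ for $\mu=\sum m_i\alpha_i$. Let $\mathbf U_0=U_q(\mathfrak g)$ be the subalgebra on the vertices $I_0$, and let $\mathbf U^+$, $\mathbf U_0^+$ be the positive parts.

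We use three involutions of $\mathbf U$:

- the linear anti-involution $\sigma$, fixing $E_i,F_i$ and inverting $K_i$;
- the antilinear anti-involution $\Omega$, swapping $E_i,F_i$ and inverting $K_i$;
- the antilinear automorphism $\omega=\sigma\Omega=\Omega\sigma$.

The coproduct $\Delta_+(E_i)=E_i\otimes1+K_i\otimes E_i$, $\Delta_+(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i$ gives the adjoint action
$$\operatorname{ad}(E_i)y=E_iy-K_iyK_i^{-1}E_i,\qquad \operatorname{ad}(F_i)y=[F_i,y]K_i,\qquad \operatorname{ad}(K_i)y=K_iyK_i^{-1}.$$
These formulas define an action on any algebra that receives a homomorphism from $\mathbf U$.

We need the following from [Lu93, 1.2.13, 1.2.15, 3.1.6]. There are linear maps $r_i:\mathbf U^+\to\mathbf U^+$ with $r_i(E_j)=\delta_{ij}$ and
$$r_i(yy')=q^{(\alpha_i,\deg y')}r_i(y)y'+y\,r_i(y').$$
Only scalars are killed by every $r_i$. For $y\in\mathbf U^+$,
$$\operatorname{ad}(F_i)y\ \in\ -\frac{r_i(y)K_i^2}{q_i-q_i^{-1}}+\mathbf U^+ .\tag{2.1}$$
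Lusztig's automorphisms $T_i$, normalised as in [Be94] up to signs, commute with $\Omega$ and send $K_\mu$ to $K_{s_i\mu}$. When $a_{ij}=-1$ we have, up to sign, $T_iE_j=[E_i,E_j]_{t_{ij}}$ and $T_i^{-1}E_j=[E_j,E_i]_{t_{ij}}$.

### 2.3 Quantum affinizations

For $J\subset I$, let $U(J)$ have generators $x^\pm_{i,m}$, $h_{i,r}$, $k_i^{\pm1}$, $C^{\pm1}$ ($i\in J$, $m\in\mathbb Z$, $r\in\mathbb Z\setminus\{0\}$) and the following relations.

- **(R1)** $C$ is central, $[k_i,k_j]=[k_i,h_{j,r}]=0$, and $k_ix^\pm_{j,m}k_i^{-1}=t_{ij}^{\pm1}x^\pm_{j,m}$.
- **(R2)** $[h_{i,r},h_{j,s}]=\delta_{r+s,0}\frac{[ra_{ij}]_i}{r}\{C^r\}_j$.
- **(R3)** $[h_{i,r},x^\pm_{j,m}]=\pm\frac{[ra_{ij}]_i}{r}C^{(r\mp|r|)/2}x^\pm_{j,m+r}$.
- **(R4)** $[x^+_{i,m},x^-_{j,l}]=\delta_{ij}\,(C^{-l}\phi^+_{i,m+l}-C^{-m}\phi^-_{i,m+l})/(q_i-q_i^{-1})$.
- **(R5)** $[x^\pm_{i,m+1},x^\pm_{j,l}]_{t_{ij}^{\pm1}}+[x^\pm_{j,l+1},x^\pm_{i,m}]_{t_{ij}^{\pm1}}=0$.
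- **(R6)** For $i\ne j$ and $b=1-a_{ij}$,
$$\sum_{\pi\in S_b}\sum_{s=0}^b(-1)^s\begin{bmatrix}b\\ s\end{bmatrix}_i x^\pm_{i,m_{\pi(1)}}\cdots x^\pm_{i,m_{\pi(s)}}\,x^\pm_{j,m}\,x^\pm_{i,m_{\pi(s+1)}}\cdots x^\pm_{i,m_{\pi(b)}}=0 .$$

The elements $\phi^\pm_{i,s}$ are defined by
$$\phi_i^\pm(z)=\sum_s\phi^\pm_{i,s}z^s=k_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{r>0}h_{i,\pm r}z^{\pm r}\Big).$$
There is an antilinear anti-involution $\Omega$ of $U(J)$ which sends $x^\pm_{i,m}\mapsto x^\mp_{i,-m}$ and $h_{i,r}\mapsto h_{i,-r}$, and inverts $k_i$ and $C$.

The quantum toroidal algebra is $U=U(I)$. It is graded by $Q\oplus\mathbb Z\delta'$, with $\deg x^\pm_{i,m}=\pm\alpha_i+m\delta'$ and $\deg h_{i,r}=r\delta'$. We call the component in $Q$ the *weight*. The coefficients of $\delta$ and $\delta'$ are the *horizontal* and *vertical* degrees.

**Theorem 2.1** ([Be94, Thm. 4.7], [Da15]). *Fix signs $o(i)$ that alternate on the Dynkin diagram of $\mathfrak g$. There is an isomorphism $U(I_0)\cong\mathbf U$ given by*
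$$k_i=K_i,\quad C=K_\delta,\quad x^+_{i,m}=o(i)^mT_{\omega_i}^{-m}E_i,\quad x^-_{i,m}=o(i)^mT_{\omega_i}^mF_i,$$
*where $T_{\omega_i}$ is the braid operator of the $i$th fundamental coweight.*

We identify the two algebras, and use only these consequences of the formulas (see [Be94, §3.1] for (b)).

- (a) We have $x^+_{i,0}=E_i$ and $x^-_{i,0}=F_i$. Each $x^\pm_{i,m}$ is non-zero of degree $\pm\alpha_i+m\delta$, and the two maps $\Omega$ agree.
- (b) We have $CK_i^{-1}x^-_{i,1}\in\mathbf U^+$. If $n=1$, this element is $-o(1)E_0$.
- (c) A diagram automorphism $\tau$ fixing $0$, acting on Chevalley generators, sends $x^\pm_{i,m}$ to $\epsilon^mx^\pm_{\tau(i),m}$. The sign $\epsilon$ depends only on $\tau$.

**Theorem 2.2** ([H05, Thm. 3.2]). *The $k_i$ and $h_{i,r}$ are algebraically independent in $U/(C-1)$.*

**Theorem 2.3** ([Da24]). *There is an algebra homomorphism $\Delta_u:U\to(U\otimes U)((u))$ for which $C$ and the $k_i$ are group-like, and*
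$$\Delta_u(x^+_{i,m})=x^+_{i,m}\otimes1+\sum_{s\ge0}u^{s-m}\,C^{m-s}\phi^+_{i,s}\otimes x^+_{i,m-s},$$
$$\Delta_u(x^-_{i,m})=u^{-m}\,1\otimes x^-_{i,m}+\sum_{s\le0}u^{-s}\,x^-_{i,m-s}\otimes C^{m-s}\phi^-_{i,s}.$$
*The exponent of $u$ is minus the vertical degree of the second factor. The formal sum $\Delta_1$ is coassociative in each multidegree. It has a counit $\varepsilon$, with $\varepsilon(x^\pm_{i,m})=0$ and $\varepsilon(k_i)=\varepsilon(C)=1$.*

The next lemma is a standard computation.

**Lemma 2.4.** *Let $i,j\in I$, possibly equal. Suppose that elements of some algebra satisfy (R1), relation (R4) for $[x^+_{i,m},x^-_{i,l}]$ and $[x^+_{j,m},x^-_{i,l}]$, and (R5) for $(i,j)$ with upper signs. Then they satisfy (R3) for $[h_{i,r},x^+_{j,m}]$.*

*Proof.* Put $t=t_{ij}$ and $y_l=x^+_{j,l}$. Take the commutator of (R5), with $m=l$, and $x^-_{i,p}$. With $s=l+p+1$ this gives
$$[C^{-p}\phi^+_{i,s}-C^{-l-1}\phi^-_{i,s},\,y_l]_t+[y_{l+1},\,C^{-p}\phi^+_{i,s-1}-C^{-l}\phi^-_{i,s-1}]_t=0 .$$
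Since $[k_i,y_l]_t=[y_l,k_i^{-1}]_t=0$, the $\phi^+$ terms and the $\phi^-$ terms vanish separately. Let $S$ denote the shift $y_l\mapsto y_{l+1}$. Then conjugation by $\phi_i^+(z)$ and by $\phi^-_i(z)$ acts on the $y_l$ as, respectively,
$$\frac{t-zS}{1-tzS}=t\exp\sum_{r>0}\frac{t^r-t^{-r}}{r}(zS)^r,\qquad \frac{t-CzS}{1-tCzS}=t^{-1}\exp\Big(-\sum_{r>0}\frac{t^r-t^{-r}}{r}(CzS)^{-r}\Big).$$
Taking logarithms gives (R3). ∎

### 2.4 The adjoint representation

For $i\in I_0$ we have $\operatorname{ad}(F_i)E_0=0$ and $\operatorname{ad}(E_i)^{1-a_{i0}}E_0=0$. Hence
$$M^+=\operatorname{ad}(\mathbf U_0^+)E_0\subset\mathbf U^+$$
is the finite-dimensional simple $\mathbf U_0$-module of lowest weight $-\theta$.

For homogeneous $y\in\mathbf U$, put $y^\flat=\omega(y)K_{\deg y}$. This is an antilinear involution. If $\deg y=\mu$, then
$$(\operatorname{ad}(E_i)y)^\flat=[F_i,\omega(y)]_{q^{-(\alpha_i,\mu)}}K_{\mu+\alpha_i}=\operatorname{ad}(F_i)y^\flat .$$
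So $\flat$ interchanges $\operatorname{ad}(E_i)$ and $\operatorname{ad}(F_i)$. Therefore $M^-=(M^+)^\flat$ is simple, with highest weight vector $F_0K_0$ of weight $\theta$.

**Lemma 2.5.** *For each $j\in I_0$, the element $b_j=(x^+_{j,-1})^\flat$ lies in $M^+$. Equivalently, $x^+_{j,-1}\in M^-$.*

*Proof.* By (b), $b_j=\sigma(CK_j^{-1}x^-_{j,1})$ lies in $\mathbf U^+$. Relation (R5) gives $\operatorname{ad}(E_i)x^+_{j,-1}=-\operatorname{ad}(E_j)x^+_{i,-1}$, so
$$\operatorname{ad}(F_i)b_j=-\operatorname{ad}(F_j)b_i\qquad(i,j\in I_0)$$
(compare [Be94, §§3.4–3.5]). If $i=j$, both sides vanish. If $i\ne j$, the right side has no component in $\mathbf U^+K_i^2$. In both cases (2.1) gives $r_i(b_j)=0$. It also gives $r_i(M^+)=0$.

Each monomial of $b_j$ contains $E_0$ once. Moving the other generators to the right, we can write $b_j=\sum m_sw_s$, with $0\ne m_s\in M^+$ and linearly independent homogeneous $w_s\in\mathbf U_0^+$. Let $N$ be the greatest height of any $w_s$.

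We have $r_i(m_sw_s)=m_sr_i(w_s)$ for $i\in I_0$. The $N$-fold products of these $r_i$ kill lower heights, and span the dual of the height $N$ part of $\mathbf U_0^+$. If $N>0$, a suitable combination of them sends $b_j$ to some $m_s$. This is impossible, since it kills $b_j$. So $N=0$. ∎

## 3 Quantum toroidal algebras

There are vertical, horizontal and diagonal homomorphisms $v,h,d:\mathbf U\to U$. The map $v$ is the natural one from $U(I_0)$. The maps $h$ and $d$ agree with $v$ on $\mathbf U_0$, and satisfy
$$h:(E_0,F_0,K_0)\mapsto(x^+_{0,0},x^-_{0,0},k_0),\qquad d:(E_0,F_0,K_0)\mapsto(x^+_{0,1},x^-_{0,-1},Ck_0).$$
All three commute with $\Omega$. Write $k_\mu=h(K_\mu)$, so that $k_\delta$ is central and $v(K_0)=Ck_\theta^{-1}$. By (R3) and (R4), the images of $h$ and $v$ generate $U$.

The following criterion says when three such homomorphisms extend to $U$.

**Proposition 3.1.** *Let $n\ge2$, and let $A$ be an algebra with an antilinear anti-involution $\Omega$. Let $\mathsf v,\mathsf h,\mathsf d:\mathbf U\to A$ be homomorphisms which commute with $\Omega$ and agree on $\mathbf U_0$. Assume that $\mathsf v(K_\delta)$ and $\mathsf h(K_\delta)$ are central, that $\mathsf d(K_0)=\mathsf v(K_\delta)\mathsf h(K_0)$, and that $\mathsf h(K_0K_1)^2\neq1$. Suppose that for some $c\in\Bbbk$ and all $j\in I_0$,*
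$$[\mathsf d(E_0),\mathsf v(x^+_{j,-1})]_{t_{0j}}+c\,[\mathsf h(E_j),\mathsf h(E_0)]_{t_{0j}}=0,\tag{S1}$$
$$[\mathsf d(F_0),\mathsf v(x^+_{j,-1})]=0,\tag{S2}$$
$$[\mathsf d(E_0),\mathsf h(E_0)]_{q_0^2}=0.\tag{S3}$$
*Then $c\ne0$, and there is a homomorphism $\Theta:U\to A$ with $\Theta v=\mathsf v$, $\Theta h=\mathsf h$ and $\Theta(x^+_{0,1})=c^{-1}\mathsf d(E_0)$.*

### 3.1 Proof of Proposition 3.1

Write $k_0=\mathsf h(K_0)$, and use the names of the generators of $U(I_0)$ for their images under $\mathsf v$. Put
$$e_0=c\,\mathsf h(E_0),\qquad e_1=\mathsf d(E_0).$$
We shall define $e_m$ for all $m$, set $f_m=\Omega(e_{-m})$, and show that these can serve as $x^+_{0,m}$ and $x^-_{0,m}$.

The relations with all indices in $I_0$ already hold. Each relation that we prove also yields its image under $\Omega$. Relation (R1) is clear throughout, since $k_0k_\theta$ is central.

**Step 1: the elements $e_m$.** Fix $j\in I_0$ and put $t=t_{0j}$. The relations of $\mathbf U$ and (S2) give
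$$[e_0,x^-_{j,0}]=[e_1,x^-_{j,0}]=[e_1,x^-_{j,1}]=0 .$$
The commutator of (S1) with $x^-_{j,0}$ is therefore
$$0=[e_1,Ck_j^{-1}h_{j,-1}]_t+[\{k_j\}_j,e_0]_t=tk_j^{-1}\big([a_{j0}]_je_0-C[h_{j,-1},e_1]\big).\tag{3.1}$$
Using (3.1) at vertex $1$, apply $[h_{1,-1},\,\cdot\,]$ to $[e_1,x^-_{j,1}]=0$. This gives $[e_0,x^-_{j,1}]=0$. The commutator of (S1) with $x^-_{j,1}$ is then
$$0=[e_1,\{C^{-1}k_j\}_j]_t+[C^{-1}k_jh_{j,1},e_0]_t=C^{-1}k_j\big([h_{j,1},e_0]-[a_{j0}]_je_1\big).\tag{3.2}$$

The derivations $[h_{i,r},\,\cdot\,]$ with $i\in I_0$ commute with one another, by (R2). Put
$$D_r=\frac r{[ra_{10}]_1}[h_{1,r},\,\cdot\,],$$
so that $D_1e_0=e_1$ and $CD_{-1}e_1=e_0$. For $m\ge0$ define $e_m=D_1^me_0$ and $e_{-m}=(CD_{-1})^me_0$. Then $D_1$ and $CD_{-1}$ raise and lower the index of every $e_m$ by one. Applying them to (3.1) and (3.2) proves (R3) for $[h_{j,\pm1},e_m]$, for all $j\in I_0$ and all $m$.

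**Step 2: propagation.** For $j\in I_0$ and $r\ne0$, the vectors $([ra_{i0}]_i)_{i\in I_0}$ and $([ra_{ij}]_i)_{i\in I_0}$ are linearly independent. Indeed, at $q=1$ they are the coordinates of $-r\theta$ and $r\alpha_j$, and $n\ge2$.

Suppose that (R3) is known for all $[h_{i,r},e_m]$ with $i\in I_0$, for a given $r$. Taking linear combinations, we obtain two derivations which act as follows, up to powers of $C$ and signs:

- one shifts the index of each $e_m$ by $r$ and kills each $x^\pm_{j,l}$;
- the other shifts the index of each $x^\pm_{j,l}$ by $r$ and kills each $e_m$.

Apply those with $r=\pm1$ to $[e_0,x^-_{j,0}]=0$ and to (S1). This proves (R4) and (R5) for the pair $\{0,j\}$. Lemma 2.4 then gives (R3) for $[h_{j,r},e_m]$ for every $r$. So the two derivations exist for every $r\ne0$.

Now consider (R6) for the pair $(0,j)$ or $(j,0)$. Its left side is the value at $\sum_\pi z_1^{m_{\pi(1)}}\cdots z_b^{m_{\pi(b)}}w^m$ of a linear map, defined on Laurent polynomials symmetric in the $z_s$. The derivations show that the kernel is stable under multiplication by $w^r$ and by $z_1^r+\dots+z_b^r$. These elements generate the ring. The kernel contains $1$ by the Serre relations of $\mathbf U$, so the map is zero.

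The same argument in two variables, starting from (S3), proves (R5) for the pair $(0,0)$.

**Step 3: $c\bar c=1$.** By Step 2, the triples $(e_1,f_{-1},Ck_0)$ and $(x^+_{1,-1},x^-_{1,1},C^{-1}k_1)$ satisfy the Drinfeld–Jimbo relations of the subdiagram $\{0,1\}$. In the quantum group of that subdiagram, both $y=T_0E_1$ and $y=T_0^{-1}E_1$ satisfy $[y,\Omega y]=\{K_0K_1\}_1$.

Up to signs, (S1) for $j=1$ equates the image of $T_0E_1$ for these triples with $c\,\mathsf h(T_0^{-1}E_1)$. Hence
$$\{k_0k_1\}_1=c\bar c\,\{k_0k_1\}_1,$$
and so $c\bar c=1$.

**Step 4: (R4) at vertex $0$.** Put $B(m,l)=[e_m,f_l]$. By (R3), for $r>0$,
$$D_rB(m,l)=B(m+r,l)-C^rB(m,l+r),\qquad D_{-1}B(m,l)=C^{-1}B(m-1,l)-B(m,l-1).$$
We claim that $B(m,-m)=\{C^mk_0\}_0$. This holds for $m=1$ by the relations of $\mathbf U$, and for $m=0$ by those relations and Step 3. If it holds for some $m$, then $D_1D_{-1}B(m,-m)=0$, which reads
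$$B(m+1,-m-1)+B(m-1,1-m)=(C+C^{-1})B(m,-m).$$
The elements $\{C^mk_0\}_0$ obey the same recursion, so the claim follows by induction in both directions.

Fix $N>0$ and set $\beta(m)=C^{N-m}B(m,N-m)$. The identity $D_1^NB(m,-m)=0$ says that the $N$th finite difference of $\beta$ vanishes, so $\beta$ is a polynomial in $m$. The identity $D_NB(m,-m)=0$ says that $\beta(m+N)=\beta(m)$. A periodic polynomial is constant.

We may therefore define
$$\phi^+_{0,N}=(q_0-q_0^{-1})\beta,\qquad \phi^-_{0,-N}=\Omega(\phi^+_{0,N}),\qquad \phi^\pm_{0,0}=k_0^{\pm1},$$
and (R4) holds. Define the $h_{0,r}$ by taking the formal logarithms of $k_0^{\mp1}\phi^\pm_0(z)$.

**Step 5: the remaining relations.** Lemma 2.4 now gives (R3) for $i=0$ and all $j\in I$. For (R2), let $i,j\in I$ and $r>0$. Applying $[h_{i,r},\,\cdot\,]$ to (R4), and using (R3), gives
$$[h_{i,r},\phi_j^+(z)]=0,\qquad [h_{i,r},\phi^-_j(z)]=-\frac{[ra_{ij}]_i}{r}(C^r-C^{-r})z^{-r}\phi_j^-(z).$$
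Taking logarithms gives (R2), as in [Be94, §4].

All relations hold, so we have a homomorphism $U\to A$. Precompose it with the automorphism that scales each $x^\pm_{0,m}$ by $c^{\mp1}$. Since $\bar c=c^{-1}$, the result is the required $\Theta$. ∎

## 4 Horizontal–vertical symmetries

**Theorem 4.1.** *Let $n\geq2$. There is a unique anti-involution $\psi$ of $U$ with $\psi v=h\sigma$ and $\psi h=v\sigma$. It commutes with $\Omega$, interchanges $\delta$ and $\delta'$ in the grading, and satisfies $\psi(x^+_{0,1})=\pm x^+_{0,1}$.*

The proof is given in Section 4.2.

### 4.1 Discussion of Theorem 4.1

By uniqueness, $\psi$ is the anti-involution of [La25, §4]. It inverts $k_1,\dots,k_n$ and $Ck_0$, and it sends $C$ to $k_\delta^{-1}$. The sign in the last formula of the theorem will play no role.

The restriction on $n$ cannot be removed.

**Proposition 4.2.** *If $n=1$, no anti-automorphism $\psi$ of $U$ satisfies $\psi v=h\sigma$ and $\psi h=v\sigma$.*

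*Proof.* Suppose that $\psi$ exists. Put $o=o(1)$, $t=q^{-2}$, $e=x^+_{0,0}$ and $e'=v(E_0)=-oCk_1^{-1}x^-_{1,1}$. By (R4) we have $h_{1,1}=o[e',x^+_{1,0}]_t$ and $e'e=q^2ee'$. Hence $\psi(h_{1,1})=o[x^+_{1,0},e]_t$, and
$$\psi([h_{1,1},e])=o\big[e',[x^+_{1,0},e]_t\big]=o\big[[e',x^+_{1,0}]_t,e\big]=[h_{1,1},e].$$
So $\psi$ fixes $x^+_{0,1}$.

Next, $h_{0,1}=k_0^{-1}[x^+_{0,1},x^-_{0,0}]$ and $v(F_0)=-o\,x^+_{1,-1}k_1C^{-1}$. These give $\psi(h_{0,1})=o[x^+_{0,1},x^+_{1,-1}]_t$. Therefore
$$\psi(h_{0,1}+h_{1,1})=o\big([x^+_{0,1},x^+_{1,-1}]_t+[x^+_{1,0},x^+_{0,0}]_t\big),$$
which vanishes by (R5). But $h_{0,1}+h_{1,1}\ne0$ by Theorem 2.2. ∎

Miki's definition in this type [M01] omits (R5) for $i\ne j$, which removes the obstruction. The two definitions are therefore not equivalent, although they are identified in [La25, §2.3.5]. For his algebra, Miki constructs the symmetry and conjugates the Drinfeld coproduct by it. We do not reprove his results. Given them, the proof of Theorem 5.1 applies to his algebra unchanged.

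From now on, $n\ge2$.

### 4.2 Proof of Theorem 4.1

Let $\mathsf E$ and $\mathsf F$ denote the adjoint actions of $E_0$ and $F_0$ on $U$ through the diagonal map $d$:
$$\mathsf E(y)=x^+_{0,1}y-k_0yk_0^{-1}x^+_{0,1},\qquad \mathsf F(y)=[x^-_{0,-1},y]\,Ck_0 .$$
Put $\xi=v(F_0K_0)$ and $B_j=h(b_j)$ for $j\in I_0$.

**Lemma 4.3.** *There is $\gamma\in\Bbbk$ such that, for all $j\in I_0$,*
$$\mathsf FB_j=-\gamma\operatorname{ad}(F_j)\xi,\qquad \mathsf EB_j=0,\qquad \mathsf F\xi=0 .$$

*Proof.* Let $\mathcal N$ be the subalgebra generated by the $x^+_{i,m}$ with $i\in I_0$. It is stable under $\operatorname{ad}(\mathbf U_0^+)$, and $\mathsf F$ kills it by (R4). Since $M^-$ is simple, Lemma 2.5 shows that $\xi\in\operatorname{ad}(\mathbf U_0^+)x^+_{1,-1}\subset\mathcal N$. This proves the third identity.

*The first identity.* By Lemma 2.5, $B_j=\operatorname{ad}(w_j)x^+_{0,0}$ for some $w_j\in\mathbf U_0^+$ of degree $\theta-\alpha_j\neq0$. The operator $\mathsf F$ commutes with $\operatorname{ad}(w_j)$. By (R4) and (R3),
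$$\mathsf F(x^+_{0,0})=-Ch_{0,-1},\qquad \operatorname{ad}(E_i)(-Ch_{0,-1})=[a_{0i}]_0\,x^+_{i,-1}\quad(i\in I_0).$$
So, by Lemma 2.5 again, $\mathsf FB_j$ lies in $\mathcal N\cap v(M^-)$ and has weight $\theta-\alpha_j$. That weight space of $v(M^-)$ is spanned by $\operatorname{ad}(F_j)\xi$, which is zero unless $j$ is adjacent to $0$.

This proves the first identity, except that in type $A_n^{(1)}$ one scalar must serve for both $j=1$ and $j=n$. Let $\tau$ be the diagram automorphism fixing $0$ and swapping these vertices. The automorphism $x^\pm_{i,m}\mapsto x^\pm_{\tau(i),m}$ of $U$ commutes with $\mathsf F$. By (c), it sends $B_1$ to $\epsilon B_n$ and $\xi$ to $\epsilon\xi$. So it turns the identity for $j=1$ into that for $j=n$, with the same $\gamma$.

*The second identity.* The operators $\mathsf E$, $\mathsf F$ and conjugation by $k_0$ give an action of $U_{q_0}(\mathfrak{sl}_2)$. For this action $B_j$ has weight $p=-a_{0j}\in\{0,1\}$. We have just seen that $\mathsf FB_j\in\mathcal N$, and that $\mathsf FB_j=0$ if $p=0$. Thus $\mathsf F^{p+1}B_j=0$.

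The twisted derivation $\mathsf E$ kills $x^+_{0,0}$ by (R5), and is nilpotent on each $x^+_{i,0}$ with $i\in I_0$ by (R6). It is therefore nilpotent on $B_j$, so $B_j$ generates a finite-dimensional module. In such a module, a vector of weight $p\ge0$ killed by $\mathsf F^{p+1}$ is a highest weight vector. Hence $\mathsf EB_j=0$. ∎

*Proof of Theorem 4.1.* Let $A$ be the ring $U$, with $q$ acting as multiplication by $q^{-1}$. Consider the homomorphisms
$$\mathsf v=h\omega,\qquad \mathsf h=v\omega,\qquad \mathsf d=d\omega$$
from $\mathbf U$ to $A$. They commute with $\Omega$ and agree on $\mathbf U_0$. The elements $\mathsf v(K_\delta)=k_\delta$ and $\mathsf h(K_\delta)=C$ are central, and $\mathsf d(K_0)=Ck_0=k_\delta\cdot Ck_\theta^{-1}$. Finally, $(Ck_\theta^{-1}k_1)^2\ne1$ by Theorem 2.2.

Put $y_j=\mathsf v(x^+_{j,-1})$ and $t=t_{0j}$. Then $B_j=y_jk_jk_\delta^{-1}$ and $\xi=v(F_0)Ck_\theta^{-1}$. Moving Cartan elements to the right in $U$ gives
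$$\mathsf FB_j=[x^-_{0,-1},y_j]_{t^{-1}}\,Ck_jk_\theta^{-1},\qquad \operatorname{ad}(F_j)\xi=[x^-_{j,0},v(F_0)]_{t^{-1}}\,Ck_jk_\theta^{-1},$$
$$\mathsf EB_j=[x^+_{0,1},y_j]\,k_jk_\delta^{-1},\qquad \mathsf F\xi=[x^-_{0,-1},v(F_0)]_{q_0^{-2}}\,C^2k_0k_\theta^{-1}.$$
So the three identities of Lemma 4.3 are exactly (S1), (S2) and (S3) in $A$, with $c=\bar\gamma$.

Let $\Theta$ be given by Proposition 3.1, and put $\psi=\Omega\Theta$. This is a linear anti-homomorphism $U\to U$ with $\psi v=h\sigma$ and $\psi h=v\sigma$. The images of $h$ and $v$ generate $U$. It follows that $\psi$ is unique, squares to the identity, commutes with $\Omega$, and interchanges $\delta$ and $\delta'$. It multiplies $x^+_{0,1}$ by a scalar, which is $\pm1$ because $\psi^2=\mathrm{id}$. ∎

## 5 Tensor product representations

Extend scalars to any field $\mathbb K\supset\mathbb Q(q)$. An object of $\widehat{\mathcal O}_{\rm int}$ is a $U$-module $V=\bigoplus_{\lambda\in P}V_\lambda$, graded compatibly with the weights of $U$, such that:

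- $k_i$ acts on $V_\lambda$ by $q^{(\alpha_i,\lambda)}$, and the $x^\pm_{i,0}$ act locally nilpotently;
- each $V_\lambda$ is finite-dimensional, and the weights lie in finitely many cones $\mu-Q^+$.

Define
$$\Delta_u^\psi=(\psi\otimes\psi)\circ\Delta_u\circ\psi:\ U\to(U\otimes U)((u)).$$
This is a homomorphism, since the order of multiplication is reversed twice. The elements $C$ and $k_i$ remain group-like. By Theorem 4.1, the exponent of $u$ is now minus the *horizontal* degree of the second factor.

**Theorem 5.1.** *Let $V,W\in\widehat{\mathcal O}_{\rm int}$ and $u\in\mathbb K^\times$. Then $\Delta^\psi_u$ makes $V\otimes W$ an object of $\widehat{\mathcal O}_{\rm int}$, independent of $u$ up to natural isomorphism. For $u=1$, the associativity and unit constraints of vector spaces make $\widehat{\mathcal O}_{\rm int}$ a monoidal category.*

*Proof.* The weights of $V\otimes W$ lie in finitely many cones. Each weight space is a finite sum of finite-dimensional blocks $V_\lambda\otimes W_\mu$.

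Let $y\in U$ be homogeneous. The terms of $\Delta^\psi_u(y)$ that map $V_\lambda\otimes W_\mu$ to $V_{\lambda'}\otimes W_{\mu'}$ have second factor of weight $\mu'-\mu$. They all belong to the coefficient of a single power of $u$, so their sum is finite. Thus $y$ acts between weight spaces by a finite matrix of blocks. The identity $\Delta^\psi_u(yy')=\Delta^\psi_u(y)\Delta^\psi_u(y')$ becomes multiplication of these matrices, so $V\otimes W$ is a module.

The sets of weights of $V$ and $W$ are invariant under the Weyl group, and hence so is their sum. Each $\alpha_i$-string of weights of $V\otimes W$ is bounded above, and therefore also below. So the $x^\pm_{i,0}$ act locally nilpotently.

Let $D$ act on $W_\mu$ by $u^{-r}$, where $r$ is the coefficient of $\delta$ in $\mu$. Then $1\otimes D$ conjugates the action by $\Delta_1^\psi$ into the action by $\Delta_u^\psi$.

Finally, $\psi^2=\mathrm{id}$ and $\varepsilon\psi=\varepsilon$. So $\Delta_1^\psi$ inherits coassociativity in each multidegree, and the counit, from $\Delta_1$. The two actions on a triple tensor product therefore agree block by block, and the trivial module is a unit. ∎

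## 6 $q$-characters

Let $\mathbb K$ be algebraically closed, and consider modules in $\widehat{\mathcal O}_{\rm int}$ on which $C$ acts as $1$. The $\phi^\pm_{i,s}$ then commute. The $q$-character [FR99, H05] is
$$\chi_q(V)=\sum\dim(V_{\lambda,\Psi})\,e^{(\lambda,\Psi)},$$
where $V_{\lambda,\Psi}\subset V_\lambda$ is the generalised eigenspace on which the series $\phi_i^\pm(z)$ have eigenvalues $\Psi=(\Psi^\pm_i(z))_{i\in I}$. The symbols multiply by adding weights and multiplying series.

A non-zero weight vector is *$\ell$-highest weight* if it is an eigenvector of every $\phi^\pm_{i,s}$ and is killed by every $x^+_{i,m}$. Its Drinfeld polynomials $P_i$ are defined by $\Psi_i^\pm(z)=q_i^{\deg P_i}P_i(zq_i^{-1})/P_i(zq_i)$ and $P_i(0)=1$.

Write $\mu\prec0$ if $\mu\in Q$ has negative horizontal degree, or if $0\ne\mu\in-\mathring Q^+$.

**Proposition 6.1.** *Modulo $C-1$ in each factor, and for every $i\in I$, the series $\Delta_1^\psi(\phi_i^\pm(z))$ equals $\phi_i^\pm(z)\otimes\phi_i^\pm(z)$ plus terms whose second factor has weight $\prec0$.*

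**Theorem 6.2.** *We have $\chi_q(V\otimes W)=\chi_q(V)\chi_q(W)$. A tensor product of $\ell$-highest weight vectors is $\ell$-highest weight, and its Drinfeld polynomials are the products of those of the factors.*

*Proof.* Order the blocks $V_\lambda\otimes W_\mu$ of a weight space according to $\mu$, compatibly with $\prec$. By Proposition 6.1, all the $\phi_i^\pm(z)$ are block triangular, with diagonal blocks $\phi_i^\pm(z)\otimes\phi_i^\pm(z)$. This proves the first statement. For the second, pass to the submodules generated by the two vectors. Their tensor product then spans the top weight space. ∎

### 6.1 Proof of Proposition 6.1

Put $\bar\Delta=(\sigma\otimes\sigma)\Delta_+\sigma$, so that
$$\bar\Delta(E_i)=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad \bar\Delta(F_i)=F_i\otimes K_i+1\otimes F_i .$$
We quote the affine case [Da98, Prop. 7.1]. Modulo $C-1$, the series $\Delta_+(\phi^\pm_i(z))$ equals $\phi_i^\pm(z)\otimes\phi_i^\pm(z)$ plus terms whose second factor has degree in $\nu+\mathbb Z\delta$, where $0\neq\nu\in\mathring Q^+$.

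Now $\bar\Delta$ is $\Delta_+^{\rm op}$ followed by the automorphism
$$a\otimes b\mapsto q^{-(\alpha,\beta)}aK_\beta^{-1}\otimes bK_\alpha^{-1}\qquad(\alpha=\deg a,\ \beta=\deg b).$$
So the same statement holds for $\bar\Delta$, with $-\nu$ in place of $\nu$.

**The vertices in $I_0$.** Theorem 2.3 gives $\Delta_uh=(h\otimes h)\Delta_++O(u)$. Hence $\Delta^\psi_uv=(v\otimes v)\bar\Delta+O(u)$, and the proposition follows for $i\in I_0$.

**The vertex $0$.** Let $L$ be the set of $y\in U$ with $\Delta_u(y)=y\otimes1+O(u)$. If $K_iyK_i^{-1}=ty$, then
$$[E_i\otimes1+K_i\otimes E_i,\ y\otimes1]_t=(\operatorname{ad}(E_i)y)\otimes1.\tag{6.1}$$
So $L$ is stable under $\operatorname{ad}(\mathbf U_0^+)$. It contains $x^+_{1,-1}$, and therefore $\xi$.

We shall also use the symmetry $\Delta_1\Omega=(\Omega\otimes\Omega)\Delta_1^{\rm op}$, which is clear on generators. It holds for $\Delta_1^\psi$ and $\bar\Delta$ as well.

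*First, the second factors have weights in $\Lambda=\mathbb Z\alpha_0-\mathring Q^+$.* Let $\iota$ be the homomorphism from quantum affine $\mathfrak{sl}_2$, with parameter $q_0$, to $U$ given by
$$x^\pm_m\mapsto x^\pm_{0,m\pm1},\qquad h_r\mapsto h_{0,r},\qquad k\mapsto Ck_0 .$$
By (b), it sends the Chevalley generators $E_1$ and $E_0$ to $x^+_{0,1}$ and $\pm k_0^{-1}x^-_{0,0}=\pm\psi(\xi)$. We claim that
$$\Delta_1^\psi(x^+_{0,1})=x^+_{0,1}\otimes1+(Ck_0)^{-1}\otimes x^+_{0,1}+\cdots,\qquad \Delta_1^\psi(\psi\xi)=\psi\xi\otimes1+k_0\otimes\psi\xi+\cdots,$$
where the omitted second factors have weights in $\Lambda\setminus\mathbb Z\alpha_0$.

In the first formula, Theorems 2.3 and 4.1 show that these weights are $\alpha_0-s\delta$ with $s\geq1$.

For the second, recall that $\xi\in\mathcal N\cap L$ has degree $\theta-\delta'$. Apart from $\xi\otimes1$, the terms of $\Delta_1(\xi)$ therefore have second factors of degree $\nu-s\delta'$, with $0\le\nu\le\theta$ and $s\ge1$. The term with $(\nu,s)=(\theta,1)$ is $C^{-1}k_\theta\otimes\xi$. Applying $\psi$ turns these degrees into the weights $-s\alpha_0-(s\theta-\nu)$, which proves the claim.

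Thus, for $y=E_0$ or $E_1$, all second factors of $\Delta^\psi_1(\iota y)$ have weights in $\Lambda$, and the terms with weights in $\mathbb Z\alpha_0$ add up to $(\iota\otimes\iota)\bar\Delta(y)$. The same holds for the Cartan generators, and for $F_0,F_1$ by symmetry. Both properties are preserved by products, so they hold for all $y$.

By the affine case for $\mathfrak{sl}_2$, it now remains only to exclude second factors of positive horizontal degree. By symmetry, it suffices to show that each $\Delta^\psi_u(\phi^+_{0,s})$ has no pole at $u=0$.

*Second, there is no pole.* Put $y_m=C^mk_0^{-1}x^-_{0,m}$. We show by induction that $\psi(y_m)\in L$ for $m\ge0$, starting from $\psi(y_0)=\xi$.

We have $\psi(h_{1,1})=h(b)$, where $b=\sigma(h_{1,1})=-\operatorname{ad}(E_1)b_1\in M^+$ has degree $\delta$. By (6.1), the terms of $\Delta_+(b)$ with $E_0$ in the first factor add up to $b\otimes1$. In the other terms, the first factor is a polynomial in $K_\delta$ and the $E_iK_i^{-1}$ with $i\in I_0$.

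The images of these first factors under $h$ commute with $\psi(y_m)$, because $k_ix^+_{i,0}$ commutes with $y_m$. So if $\psi(y_m)\in L$, then $[h(b),\psi(y_m)]\in L$. By (R3), this commutator is a non-zero multiple of $\psi(y_{m+1})$, which completes the induction.

We now have
$$\Delta_u^\psi(y_m)=y_m\otimes1+O(u),\qquad \Delta_u^\psi(x^+_{0,1})=u^{-1}(Ck_0)^{-1}\otimes x^+_{0,1}+O(1).$$
By (R4), $k_0^{-1}\phi^+_{0,m+1}$ is a scalar multiple of $[x^+_{0,1},y_m]_{q_0^2}$. The coefficient of $u^{-1}$ in the coproduct of this element is
$$C^{-1}[k_0^{-1},y_m]_{q_0^2}\otimes x^+_{0,1}=0 .\qquad ∎$$
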